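\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}{Remark}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rats}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\CP}{\textup{CP}}
\newcommand{\RP}{\textup{RP}}
\newcommand{\gap}{\textup{\textsc{Gap}}}
\newcommand{\ideal}{y^{\textup{id}}}
\newcommand{\PNP}{\mathrm{P}=\mathrm{NP}}

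\title{Optimal Approximation Factors for\\ Compromise Solutions and Pareto Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multicriteria problem can be answered by a set of solutions that covers all trade-offs, or by one
compromise solution close to the ideal point. B\"using, Goetzmann, Matuschke and Stiller proved that
a constant factor approximation for either task gives one for the other. Their reductions increase
the factor at least quadratically.

We determine the optimal loss in both directions, for every monotone norm, every fixed number of
criteria and every approximation factor. For the infinity-norm, an $\alpha$-approximate Pareto set
gives an $(\alpha+1-1/\alpha)$-approximate compromise solution, and $\beta$-approximate compromise
solutions give a $(\beta+\sqrt{\beta^2-\beta}+\eps)$-approximate Pareto set. No smaller factors are
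possible unless $\PNP$. We also treat linear objectives, an unbounded number of criteria, and
maximization.
\end{abstract}

\section{Introduction}

A planner who designs a network has to weigh construction cost against delay. Software can support
this decision in two ways. It can offer a short list of designs that represents every possible
trade-off up to some factor, that is, an approximate Pareto set. Or it can ask for the planner's
priorities and return the design closest to the \emph{ideal point}, the vector of best possible values
of the individual criteria. This design is the \emph{compromise solution} of Yu~\cite{Yu}.
Following~\cite{BGMS}, we measure its value by the norm of the ideal point plus its distance from that
point.

One would like to pass between the two kinds of answer without losing accuracy. But if the
single-criterion problems are hard, the ideal point is unknown. Suppose we are given the
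$2$-approximate Pareto set $\{(4,2),(2,4)\}$ and use the infinity-norm. There may be an undetected
solution $(1,2)$. It is then the ideal point and has value $2$, whereas $(4,2)$ has value $2+3=5$. An
undetected solution $(2,1)$ makes the other choice equally bad. So the factor $2$ has turned into
$5/2$. In this paper we show that this is exactly the worst case, and we answer the same question for
all norms and in both directions.

\paragraph{Related work.}
Papadimitriou and Yannakakis~\cite{PY} characterized the approximability of Pareto sets by the \gap\
problem. Our starting point is the main theorem of B\"using, Goetzmann, Matuschke and
Stiller~\cite[Theorem~3.1]{BGMS}. It states that constant factor approximations, and likewise FPTASs,
exist simultaneously for the Pareto set, for compromise programming (\CP), and for the problem \RP\ in
which a reference point is part of the input. Their reduction from the Pareto set to \RP\ preserves the
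factor. The factors they obtain for \CP\ are listed in Table~\ref{tab}. They do not prove lower bounds
on these factors.

The passage from norm minimization to the Pareto set is well understood when distances are measured
from the origin. Gla\ss er et al.~\cite{GRSW} obtain approximate Pareto sets from approximate
minimizers of weighted norms. Bazgan et al.~\cite{BRTV} give tight results for weighted sums, and
Helfrich et al.~\cite{HHRT} determine the quality achieved by exact minimizers of norm-based
scalarizations. These results do not cover approximate minimization around an unknown ideal point, and
we know of no earlier improvement of the factors in~\cite{BGMS} for that case.

Our lower bounds use a pruning argument from the theory of selective and membership comparable
sets~\cite{Selman,Ogihara}. For linear objectives we also hide witnesses in a list-decodable code, an
idea used by Dobzinski and Vondr\'ak~\cite{DV} in submodular optimization.

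\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
reduction & norm & factor from \cite{BGMS} & optimal factor\\
\hline
Pareto set ($\alpha$) $\to$ \CP & $\ell^\infty$ & $\alpha^2$ & $\alpha+1-1/\alpha$\\
 & $\ell^p$ & $\alpha^2$ & $1+(\alpha^2-1)/(\alpha^p+1)^{1/p}$\\
 & cornered & $\alpha^2$ & $1+(\alpha^2-1)/(\alpha+\frac1{p+1})$\\
 & monotone $N$ & $\alpha^2$ & $f_N(\alpha)$\\
\CP\ ($\beta$) $\to$ Pareto set & $\ell^\infty$ & $\beta^2+\beta\sqrt{\beta^2-1}$
 & $\beta+\sqrt{\beta^2-\beta}$\\
 & monotone $N$ & -- & $g_N(\beta)$\\
\hline
\end{tabular}
\caption{Approximation factors, up to $1+\eps$. The earlier factor in the fifth row is the one proved
for \gap. It is squared once more in \cite{BGMS}, which Lemma~\ref{lem:grid} avoids.}\label{tab}
\end{table}

\paragraph{Our contribution.}
In Section~\ref{sec:main} we associate two functions $f_N$ and $g_N$ with each monotone norm $N$, and
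give reductions that achieve these factors. Both functions grow linearly. We find a closed form of
$g_N$ for every norm, and of $f_N$ for all three families of norms studied in~\cite{BGMS}.

In Section~\ref{sec:lower} we prove that both factors are optimal unless $\PNP$. Consequently there is
no norm for which the equivalence preserves approximation factors in both directions. Neither loss
disappears for problems with arbitrary non-negative linear costs.

Section~\ref{sec:many} shows that for the infinity-norm the same factors are attainable when the number
of criteria is part of the input, with \gap\ in place of the Pareto set. This fails for every other
$\ell^p$-norm. In Section~\ref{sec:max} we show that for maximization even an FPTAS for the Pareto set
gives no finite factor for \CP.

\section{Preliminaries}

We use the model of \cite{BGMS}. Let $\calP$ be a discrete minimization problem with $k\ge2$ criteria.
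Except in Section~\ref{sec:many}, $k$ is a constant. The objective vectors of an instance form a
non-empty set $\calY\subseteq\ints^k\cap[0,M]^k$, where $M\geq 1$ can be computed in polynomial time.
To return $y\in\calY$ means to return a solution with objective vector $y$. The ideal point is given by
$\ideal_i=\min_{y\in\calY}y_i$.

Inequalities, minima, positive parts $y^+$ and products $\lambda y$ of vectors are taken componentwise.
We write $e_i$ for the unit vectors, $\one_S$ for the indicator vector of
$S\subseteq[k]=\{1,\dots,k\}$, and $\one=\one_{[k]}$.

\paragraph{Norms.}
A norm $N$ is \emph{monotone} if $0\le y\le y'$ implies $N(y)\le N(y')$. The scale of each coordinate
can be absorbed into the weights introduced below, so we always normalize $N(e_i)=1$. Then
$\norm{y}_\infty\le N(y)\le\norm{y}_1$ for $y\ge0$. The main examples are the $\ell^p$-norms and the
\emph{cornered $p$-norms} $(p\norm{y}_\infty+\norm{y}_1)/(p+1)$.

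Our algorithms evaluate $N$ only up to a factor $1+\delta$. For fixed $N$ and $\delta$ this is always
possible: scale to $\norm{y}_\infty=1$, round to a fine grid, and consult a finite table. If $N$ is
\emph{polynomially decidable}, meaning that norms of rational vectors can be compared in polynomial
time, then bisection against multiples of $e_1$ does it in time polynomial in the input size and
$\log(1/\delta)$.

\paragraph{Reference point methods.}
For weights $\lambda\in\rats^k_{\ge0}$ and $0\le z\le y$ let
\[ r_{z,\lambda}(y)=N(\lambda z)+N(\lambda(y-z)),\qquad r_z=r_{z,\one}. \]
In $\RP(\calP,N)$ we are given an instance, $\lambda$, and an integral point $z$ that is promised to
satisfy $0\le z\le\ideal$. We have to minimize $r_{z,\lambda}$ over $\calY$. In $\CP(\calP,N)$ we have
$z=\ideal$, and this point is not given.

Small changes of the reference point have a small effect. If $0\le z\le z'\le\theta z$ with
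$\theta\ge1$, and $y\ge z'$, then
\begin{equation}\label{eq:stable}
r_{z'}(y)\le\theta\,r_z(y)\qquad\text{and}\qquad r_z(y)\le\theta\,r_{z'}(y).
\end{equation}
The first inequality is monotonicity. The second follows from
$r_z(y)\le N(z)+N(z'-z)+N(y-z')\le\theta N(z)+N(y-z')$.

\paragraph{Approximation of the Pareto set.}
A set $A\subseteq\calY$ is an \emph{$\alpha$-approximate Pareto set} if each $y\in\calY$ has some
$a\in A$ with $a\le\alpha y$. Given $q\in\rats^k_{\ge0}$, the problem $\gap(\calP,\gamma)$ asks for
either some $y\in\calY$ with $y\le q$, or the correct assertion that no $y\in\calY$ has
$y\le q/\gamma$. All approximation algorithms run in polynomial time. We recall the grid argument
of~\cite{PY}.

\begin{lemma}\label{lem:grid}
For rational $\gamma>1$ and $\delta>0$, a $(1+\delta)\gamma$-approximate Pareto set can be computed
with a number of calls to $\gap(\calP,\gamma)$ that is polynomial in $\log M$ and $1/\delta$.
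\end{lemma}
\begin{proof}
Query $\gamma v$ for all $v$ with entries in
$\{0\}\cup\{(1+\delta)^j:0\le j\le\lceil\log_{1+\delta}M\rceil\}$. Each $y\in\calY$ has such a $v$ with
$y\le v\le(1+\delta)y$, and that query must return a solution.
\end{proof}

\section{Equivalence with Optimal Factors}\label{sec:main}

We begin with the two functions that govern the equivalence. The first one generalizes the example in
the introduction. There are several candidates $z^j$ for the ideal point, and the solution that suits
one candidate is bad for the next.

\begin{definition}
Let $\alpha>1$. An \emph{$\alpha$-cycle} consists of non-zero vectors
$z^1,\dots,z^L\in\reals^k_{\ge0}$ with $z^i\le\alpha z^j$ for all $i,j$, and numbers
$h_1,\dots,h_L\ge0$. Here $L\ge1$, and indices are read modulo $L$. Its \emph{value} is
\begin{equation}\label{eq:f}
\min_{j\in[L]}\ \frac{N(z^j)+N(\alpha z^{j-1}-z^j)+\alpha h_{j-1}}{N(z^j)+h_j}.
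\end{equation}
Let $f_N(\alpha)$ be the supremum of the values of all $\alpha$-cycles.

For $\beta\ge1$, let $g_N(\beta)$ be the infimum of all $\gamma>1$ such that
\begin{equation}\label{eq:g}
\frac{\beta-1}{\gamma-1}\,N(\one_S)+\frac{\beta}{\gamma}\,N(\one-\one_S)\le1
\qquad\text{for all }S\subseteq[k].
\end{equation}
\end{definition}

The left-hand side of \eqref{eq:g} is non-increasing in $\gamma$, so \eqref{eq:g} holds for every
$\gamma>g_N(\beta)$. Cycles with $L=1$ have value $\alpha$, so $f_N(\alpha)\ge\alpha$.

\begin{theorem}\label{thm:main}
Let $k\ge2$, let $N$ be a monotone norm on $\reals^k$, and let $\alpha>1$ and $\beta\ge1$ be rational.
The following holds for every $k$-criteria minimization problem $\calP$ and every $\eps>0$.
\begin{itemize}
\item[(a)] An $\alpha$-approximation for the Pareto set gives a $(1+\eps)f_N(\alpha)$-approximation for
$\CP(\calP,N)$.
\item[(b)] A $\beta$-approximation for $\CP(\calP,N)$ gives a $(1+\eps)g_N(\beta)$-approximation for
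the Pareto set.
\item[(c)] An $\alpha$-approximation for the Pareto set gives a $(1+\eps)\alpha$-approximation for
$\RP(\calP,N)$.
\item[(d)] A $\beta$-approximation for $\RP(\calP,N)$ gives a $(1+\eps)\beta N(\one)$-approximation for
the Pareto set.
\end{itemize}
If $N$ is polynomially decidable, the running times are polynomial in $1/\eps$.

The factors $f_N(\alpha)$, $g_N(\beta)$, $\alpha$ and $\beta N(\one)$ are optimal. For each statement
and each $\rho\ge1$ below its factor, some $k$-criteria problem satisfies the hypothesis, but has no
$\rho$-approximation for the task in the conclusion unless $\PNP$.
\end{theorem}

The new statements are (a), (b) and their optimality. We list (c) and (d) to complete the picture.
Part~(c) is \cite[Corollary~3.4]{BGMS}, and part~(d) is in essence known from \cite{GRSW,HHRT}. The
next theorem evaluates the factors.

\begin{theorem}\label{thm:values}
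Let $N$ be a monotone norm, $\alpha>1$ and $\beta\ge1$.
\begin{enumerate}
\item We have $\alpha\le f_N(\alpha)\le\alpha+1-1/\alpha$. Moreover, $f_N(\alpha)=\alpha$ if and only
if $N=\norm{\cdot}_1$ on $\reals^k_{\ge0}$.
\item If $N$ is an $\ell^p$-norm with $1\le p\le\infty$, or a cornered $p$-norm, then
\[ f_N(\alpha)=1+\frac{\alpha^2-1}{N(\alpha e_1+e_2)}. \]
\item With $a_S=(\beta-1)N(\one_S)$ and $b_S=\beta N(\one-\one_S)$,
\[ g_N(\beta)=\max_{S\subseteq[k]}\frac{1+a_S+b_S+\sqrt{(1+a_S+b_S)^2-4b_S}}{2}. \]
In particular, $g_N(1)=N(\one)$. Also $g_N(\beta)\ge\beta+\sqrt{\beta^2-\beta}$, with equality for
$N=\norm{\cdot}_\infty$.
\end{enumerate}
\end{theorem}

In this section we give the reductions and prove Theorem~\ref{thm:values}. Optimality is proved in
Section~\ref{sec:lower}.

\paragraph{From approximate Pareto sets to compromise solutions.}
An approximate Pareto set confines the ideal point to a box. We show that one of its elements is good
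for all points of this box at once.

\begin{lemma}\label{lem:minimax}
Let $A\subseteq\reals^k_{\ge0}$ be finite and non-empty, with componentwise minimum $m\neq0$. For $z$
in the box $B=\{z:m/\alpha\le z\le m\}$ let $h(z)=\min_{a\in A}N((a/\alpha-z)^+)$. Then some $a\in A$
satisfies
\[ r_z(a)\le f_N(\alpha)\,\big(N(z)+h(z)\big)\qquad\text{for all }z\in B. \]
\end{lemma}
\begin{proof}
Suppose that each $a\in A$ violates the inequality at some point $z(a)\in B$. Let $\sigma(a)\in A$
attain the minimum in $h(z(a))$. Since $A$ is finite, the map $\sigma$ has a cycle $a^1,\dots,a^L$ with
$a^j=\sigma(a^{j-1})$. Put
\[ z^j=z(a^{j-1}),\qquad h_j=h(z^j)=N\big((a^j/\alpha-z^j)^+\big). \]
All $z^j$ lie in $B$, so these data form an $\alpha$-cycle. We have
\[ 0\le a^{j-1}-z^j\le(\alpha z^{j-1}-z^j)+\alpha\,(a^{j-1}/\alpha-z^{j-1})^+. \]
By the choice of $z^j$, monotonicity and the triangle inequality, every $j$ satisfies
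\[ f_N(\alpha)\big(N(z^j)+h_j\big)<r_{z^j}(a^{j-1})
\le N(z^j)+N(\alpha z^{j-1}-z^j)+\alpha h_{j-1}. \]
So the value of the cycle exceeds $f_N(\alpha)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(a) and (c)]
Integrality is not used here, so we multiply all vectors by $\lambda$ and assume $\lambda=\one$. Let
$A$ be an $\alpha$-approximate Pareto set. If $0\le z\le\ideal$, $y\in\calY$, and $a\in A$ satisfies
$a\le\alpha y$, then $a-z\le\alpha(y-z)+(\alpha-1)z$, and so $r_z(a)\le\alpha r_z(y)$. Minimizing $r_z$
over $A$ up to a factor $1+\eps$ proves~(c).

For (a), let $m$, $B$ and $h$ be as in Lemma~\ref{lem:minimax}. We have $\ideal\in B$. If $m=0$, then
$\ideal=0$ and (c) applies. Otherwise let $G\subseteq B$ be the grid of all points with coordinates
$z_i=(1+\delta)^{j_i}m_i/\alpha$, for integers $0\le j_i\le\log_{1+\delta}\alpha$. Return an element
$a\in A$ that minimizes
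\[ \max_{z\in G}\ \frac{r_z(a)}{N(z)+h(z)} \]
up to a factor $1+\delta$. By Lemma~\ref{lem:minimax}, this maximum is then at most
$(1+\delta)f_N(\alpha)$.

Choose $z\in G$ with $z\le\ideal\le(1+\delta)z$, and let $y\in\calY$. Some $a'\in A$ has
$a'/\alpha\le y$, so $N(z)+h(z)\le r_z(y)$. Using \eqref{eq:stable} twice,
\[ r_{\ideal}(a)\le(1+\delta)\,r_z(a)\le(1+\delta)^2f_N(\alpha)\,r_z(y)
\le(1+\delta)^3f_N(\alpha)\,r_{\ideal}(y). \]
It remains to choose $\delta$ with $(1+\delta)^3\le1+\eps$.
\end{proof}

\paragraph{From compromise solutions to approximate Pareto sets.}
For a known reference point $z$ and the infinity-norm, B\"using et al.\ answer a \gap\ query $q$ using
the weights $1/(q_i-z_i)$. This gives the factor $\beta+\sqrt{\beta^2-\beta}$ \cite[Lemma~3.8]{BGMS}.
For \CP\ they first estimate the ideal point, which replaces $\beta$ by $\beta^2$. We avoid the
estimate by approaching the unknown correct weights from below. A convexity argument then handles all
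norms.

\begin{lemma}\label{lem:gap}
Let $\gamma>1$ and $\delta>0$ be rational, and assume \eqref{eq:g}. Let $z$ be a possibly unknown point
with $0\le z\le\ideal$. Suppose an oracle returns, for each $\lambda$, a $\beta$-approximate minimizer
of $r_{z,\lambda}$ over $\calY$. Then $\gap(\calP,(1+\delta)\gamma)$ can be solved with at most
$1+k\log_{1+\delta}\frac{\gamma}{\gamma-1}$ oracle calls. If $z=0$, then \eqref{eq:g} is needed only
for $S=\emptyset$.
\end{lemma}
\begin{proof}
Let $q$ be the query, $b=q/((1+\delta)\gamma)$ and $I=\{i:b_i>0\}$. Start with
$\lambda_i=1/(\gamma b_i)$ for $i\in I$, and $\lambda_i=2$ otherwise. Repeat the following steps.
\begin{enumerate}
\item Call the oracle. If its answer $y$ satisfies $y\le q$, return $y$.
\item Choose $i$ with $y_i>q_i$, and multiply $\lambda_i$ by $1+\delta$.
\item If $i\notin I$, or if now $\lambda_i(\gamma-1)b_i>1$, answer negatively.
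\end{enumerate}
Step~3 gives the bound on the number of calls. Assume that some $y^*\in\calY$ has $y^*\le b$, so that
also $z\le b$. We have to show that the answer is not negative. We prove the invariant
\begin{equation}\label{eq:inv}
\lambda(\gamma b-z)\le\one,
\end{equation}
which holds at the start.

Put $u=(\gamma-1)\lambda z$. Then \eqref{eq:inv} reads $u+\gamma\lambda(b-z)\le\one$. Hence
$u\in[0,1]^k$ and $\lambda(y^*-z)\le(\one-u)/\gamma$. From
$r_{z,\lambda}(y)\le\beta r_{z,\lambda}(y^*)$ we get
\[ N(\lambda(y-z))\le(\beta-1)N(\lambda z)+\beta N(\lambda(y^*-z))
\le\frac{\beta-1}{\gamma-1}N(u)+\frac\beta\gamma N(\one-u). \]
The right-hand side is convex in $u$. By \eqref{eq:g} it is at most $1$ at the vertices of $[0,1]^k$,
and so on the whole cube. If $z=0$, only the vertex $u=0$ occurs. It follows that
$\lambda_i(y_i-z_i)\le1$ for all $i$.

For $i\notin I$ we have $z_i=0$, so $y_i\le1/2$, and $y_i=0$ by integrality. Thus the index $i$ chosen
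in Step~2 lies in $I$. It satisfies $y_i-z_i>(1+\delta)(\gamma b_i-z_i)$, so \eqref{eq:inv} still holds
after the update. Since $(\gamma-1)b_i\le\gamma b_i-z_i$, Step~3 does not stop the algorithm.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(b) and (d)]
For (b), apply Lemma~\ref{lem:gap} with $z=\ideal$ and $g_N(\beta)<\gamma\le(1+\delta)g_N(\beta)$. Such
a $\gamma$ can be computed from Theorem~\ref{thm:values}. For (d), apply it with $z=0$ and
$\beta N(\one)<\gamma\le(1+\delta)\beta N(\one)$. In both cases Lemma~\ref{lem:grid} gives the claim
when $(1+\delta)^3\le1+\eps$.
\end{proof}

\paragraph{Evaluating the factors.}
To bound $f_N$ from above we sum along the cycle, which eliminates the numbers $h_j$.

\begin{proof}[Proof of Theorem~\ref{thm:values}]
For the upper bounds it suffices to consider an $\alpha$-cycle of value $\rho\ge\alpha$. Put
$Z_j=N(z^j)$ and $D_j=N(\alpha z^{j-1}-z^j)$, and let $Z$ and $D$ be their sums over $j$. Summing the
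inequalities $\rho(Z_j+h_j)\le Z_j+D_j+\alpha h_{j-1}$ gives
\begin{equation}\label{eq:avg}
\rho\le1+D/Z.
\end{equation}

\emph{Part 1.} Since $z^j\ge z^{j-1}/\alpha$, we have
\begin{equation}\label{eq:crude}
D\le(\alpha-1/\alpha)Z.
\end{equation}
This proves $f_N(\alpha)\le\alpha+1-1/\alpha$. The $\ell^1$-norm is additive on non-negative vectors,
so for this norm $D=(\alpha-1)Z$ and $f_N(\alpha)=\alpha$.

If $N$ differs from $\norm{\cdot}_1$ on $\reals^k_{\ge0}$, there are $u,v\ge0$ with disjoint supports
and $N(u+v)<N(u)+N(v)$. Take $z^1=\alpha u+v$ and $z^2=u+\alpha v$. Then
$D=(\alpha^2-1)(N(u)+N(v))$, whereas
\[ Z\le(\alpha-1)(N(u)+N(v))+2N(u+v)<(\alpha+1)(N(u)+N(v)). \]
So the numbers $x_j=D_j-(\alpha-1)Z_j$ have a positive sum. Choose $h_1,h_2\ge0$ with
$\alpha(h_1-h_2)=(x_1-x_2)/2$. In both fractions in \eqref{eq:f}, the numerator then exceeds $\alpha$
times the denominator by $(x_1+x_2)/2$. Hence $f_N(\alpha)>\alpha$.

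\emph{Part 2.} The cycle with $z^1=\alpha e_1+e_2$, $z^2=e_1+\alpha e_2$ and $h_1=h_2=0$ has the stated
value. By \eqref{eq:avg} it remains to prove $D/Z\le(\alpha^2-1)/N(\alpha e_1+e_2)$. For the
infinity-norm this is \eqref{eq:crude}.

Let $N=\norm{\cdot}_p$ with $p<\infty$, and put $c=(\alpha^{2p}-1)/(\alpha^2-1)^p$. For $s\ge0$ and
$s/\alpha\le t\le\alpha s$,
\[ c\,(\alpha s-t)^p+t^p\le(\alpha s)^p, \]
because the left-hand side is convex in $t$ and equality holds at both endpoints. Apply this with
$s=z^{j-1}_i$ and $t=z^j_i$, and sum over $i$. This gives $\norm{(c^{1/p}D_j,Z_j)}_p\le\alpha Z_{j-1}$.
Summing over $j$ and using the triangle inequality in $\reals^2$, we get
$\norm{(c^{1/p}D,Z)}_p\le\alpha Z$. Therefore
\[ (D/Z)^p\le\frac{\alpha^p-1}{c}=\frac{(\alpha^2-1)^p}{\alpha^p+1}. \]

For the cornered $p$-norm, $N(\alpha e_1+e_2)=\alpha+\frac1{p+1}$. Let $D',Z'$ be the sums formed with
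$\norm{\cdot}_\infty$, and $D'',Z''$ those formed with $\norm{\cdot}_1$. We have
$\alpha D'\le(\alpha^2-1)Z'$ by \eqref{eq:crude}, as well as $(\alpha+1)D''=(\alpha^2-1)Z''$ and
$D'\le D''$. Thus
\[ (\alpha^2-1)(pZ'+Z'')\ge\alpha(pD'+D'')+D''\ge\Big(\alpha+\frac1{p+1}\Big)(pD'+D''), \]
as required.

\emph{Part 3.} For $\gamma>1$, the inequality for $S$ in \eqref{eq:g} is equivalent to
$\gamma^2-(1+a_S+b_S)\gamma+b_S\ge0$. This quadratic equals $-a_S\le0$ at $\gamma=1$. So the inequality
holds exactly if $\gamma$ is at least the larger root, which proves the formula. For $\beta=1$ that
root is $\max\{1,b_S\}$, so $g_N(1)=N(\one)$.

If both norms in \eqref{eq:g} equal $1$, the root is $\beta+\sqrt{\beta^2-\beta}$. For $S=\{1\}$ both
norms are at least $1$. For the infinity-norm they are at most $1$ for every $S$. This proves the last
claim.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

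Our hard problems follow one pattern. Fix finite sets $V,H_1,\dots,H_L\subseteq\rats^k_{\ge0}$. An
instance of $\calQ(V;H_1,\dots,H_L)$ is a list of Boolean formulas $\varphi_1,\dots,\varphi_L$. Each
$v\in V$ is a solution with objective vector $v$. For each $w\in H_j$, a satisfying assignment of
$\varphi_j$, labelled by $j$ and $w$, is a solution with objective vector $w$. Thus
\[ \calY=V\cup\bigcup_{j:\ \varphi_j\text{ satisfiable}}H_j. \]
Multiplying by a common denominator makes the objectives integral and changes no ratio.

For example, $\calQ(\{\alpha\one\};\{\one\})$ has a trivial $\alpha$-approximate Pareto set. Any
smaller factor for \RP, applied with $z=0$ and $\lambda=\one$, decides satisfiability. So the factor in
Theorem~\ref{thm:main}\,(c) is optimal. Lemmas~\ref{lem:lower-g} and~\ref{lem:lower-f} treat the other
three factors and complete the proof of the theorem.

\paragraph{Hard Pareto sets.}
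A set $S$ that violates \eqref{eq:g} tells us where to place the ideal point.

\begin{lemma}\label{lem:lower-g}
The factors in Theorem~\ref{thm:main}\,(b) and (d) are optimal.
\end{lemma}
\begin{proof}
Let $1\le\rho<\gamma<g_N(\beta)$ with $\gamma$ rational, and let $S$ violate \eqref{eq:g}. Put
$z=\one_S$ and $v^i=z+(\gamma-z_i)e_i$, and consider $\calQ(\{v^1,\dots,v^k\};\{\one\})$. Each $v^i$
has a coordinate equal to $\gamma$. So a $\rho$-approximate Pareto set contains $\one$ if and only if
the formula is satisfiable.

Since $k\ge2$, the ideal point is $z$ in every instance. Given $\lambda$, choose $i$ to minimize
$\lambda_i(\gamma-z_i)$, call the minimum $\mu$, and return $v^i$. Its value $N(\lambda z)+\mu$ is the
smallest among $v^1,\dots,v^k$. We have $\lambda_j\ge\mu/(\gamma-1)$ for $j\in S$, and
$\lambda_j\ge\mu/\gamma$ otherwise. Therefore
\begin{align*}
\beta\,r_{z,\lambda}(\one)-N(\lambda z)&=(\beta-1)N(\lambda\one_S)+\beta N(\lambda(\one-\one_S))\\
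&\ge\mu\Big(\frac{\beta-1}{\gamma-1}N(\one_S)+\frac\beta\gamma N(\one-\one_S)\Big)\ge\mu.
\end{align*}
So this is a $\beta$-approximation for \CP, which settles (b).

For (d), take $\rho<\gamma<\beta N(\one)$, so that $S=\emptyset$ violates \eqref{eq:g}. The ideal point
is then $0$. It is the only admissible reference point, so \RP\ and \CP\ coincide.
\end{proof}

\begin{remark}
For $S=\{1\}$ and $\gamma<\beta+\sqrt{\beta^2-\beta}$, the same algorithm is a $\beta$-approximation
for all monotone norms at once. So access to a whole family of norms does not beat this factor. In
particular, accuracy $1+O(\eps^2)$ for \CP\ is in general necessary to get a $(1+\eps)$-approximate
Pareto set.
\end{remark}

\paragraph{Hard compromise solutions.}
A good compromise solution need not reveal the ideal point. It only rules out one of the candidates.
The following standard argument (cf.~\cite{Selman,Ogihara}) shows that even this is hard.

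\begin{lemma}\label{lem:select}
Fix $L\ge1$. Suppose a polynomial time algorithm, given formulas $\varphi_1,\dots,\varphi_L$, returns
either a satisfying assignment for one of them, or an index $j$ such that
$\{i:\varphi_i\text{ is satisfiable}\}\neq\{j\}$. Then $\PNP$.
\end{lemma}
\begin{proof}
To decide a formula $\varphi$, we maintain a list that has a satisfiable member if and only if
$\varphi$ is satisfiable. Initially it consists of $\varphi$. For each variable in turn, replace every
member by its two restrictions. Then, while the list has at least $L$ members, run the algorithm on $L$
of them. If it finds an assignment, accept. Otherwise delete the member it names, which preserves the
invariant. The list never has more than $2L$ members. When no variables are left, evaluate the
remaining members.
\end{proof}

\begin{lemma}\label{lem:lower-f}
The factor in Theorem~\ref{thm:main}\,(a) is optimal.
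\end{lemma}
\begin{proof}
Let $\rho<f_N(\alpha)$, and take an $\alpha$-cycle of value greater than $\rho$. The value is
continuous in the data. Adding the same small multiple of $\one$ to all $z^j$ makes them positive and
makes all inequalities $z^i\le\alpha z^j$ strict in every coordinate. After a further perturbation, the
$z^j$ are rational and
\[ h_j=\tau_jN(d^j),\qquad\text{where }d^j=\alpha z^j-z^{j+1}\text{ and }\tau_j\in\rats_{\ge0}. \]
Fix an integer $K>\rho\max_j(N(z^j)+h_j)$ and define
\[ w^j=z^j+\tau_jd^j,\qquad H_j=\{w^j\}\cup\{z^j+K(\one-e_i):i\in[k]\},\qquad
V=\bigcup_{j}\alpha H_j. \]
In every instance of $\calQ(V;H_1,\dots,H_L)$, the set $V$ is an $\alpha$-approximate Pareto set.

Let $\lambda=\one$, and suppose that $\varphi_j$ is the only satisfiable formula. All points of
$\calY=V\cup H_j$ are at least $z^j$, and $z^j+K(\one-e_i)$ agrees with $z^j$ in coordinate $i$. So the
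ideal point is $z^j$, and the optimum of \CP\ is at most $r_{z^j}(w^j)=N(z^j)+h_j$.

We claim that no point of $\alpha H_{j-1}$ is then a $\rho$-approximation. Since
$\alpha w^{j-1}-z^j=(1+\alpha\tau_{j-1})d^{j-1}$, we have
\[ r_{z^j}(\alpha w^{j-1})=N(z^j)+N(\alpha z^{j-1}-z^j)+\alpha h_{j-1}>\rho\,(N(z^j)+h_j). \]
Because $k\ge2$, every other point of $\alpha H_{j-1}$ exceeds $z^j$ by at least $K$ in some
coordinate, and so has value at least $K$. This proves the claim.

Now run a $\rho$-approximation for \CP\ on an arbitrary instance. It returns either a satisfying
assignment or a point of some $\alpha H_{j-1}$. In the second case the set of indices of satisfiable
formulas is not $\{j\}$. Lemma~\ref{lem:select} gives $\PNP$.
\end{proof}

\paragraph{Linear objectives.}
In the problems above the objective vectors are fixed. Call a problem \emph{linear} if an instance
consists of a description of a set $\calX\subseteq\ints^n_{\ge0}$, with polynomial time membership
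test, and an \emph{arbitrary} matrix $C\in\ints^{k\times n}_{\ge0}$, so that $\calY=C\calX$. A
reduction may now change the costs. This does not remove either loss.

\begin{theorem}\label{thm:linear}
Assume $\mathrm{P}\neq\mathrm{NP}$, and let $N$ be a monotone norm.
\begin{enumerate}
\item For rational $\alpha>1$ and $1\le\rho<f_N(\alpha)$, some linear problem with
$\calX\subseteq\{0,1\}^n$ has an $\alpha$-approximation for the Pareto set, but no
$\rho$-approximation for \CP.
\item For rational $0<\eps\le1$, some linear problem has a $(1+2\eps^2)(1+\eps^2)^3$-approximation for
\CP, but no $\rho$-approximation for the Pareto set with $\rho<1+\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Part 1.} We use the following result of Guruswami and Sudan~\cite{GS}. Given $t$ distinct points
of $\mathbb{F}^2$, for a finite field $\mathbb{F}$, and $\nu\ge1$, one can list all polynomials of
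degree at most $\nu$ that pass through more than $\sqrt{\nu t}$ of the points, in time polynomial in
$t$ and $|\mathbb{F}|$.

The perturbed cycle in the proof of Lemma~\ref{lem:lower-f} satisfies strict inequalities. So there are
rationals $1<\alpha_0<\alpha_1<\alpha$ with $f_N(\alpha_0)>\rho$.

For a formula with $\nu$ variables we build a \emph{block}. Let $s$ be a sufficiently large constant
multiple of $\nu$ such that $\alpha_0s$ is an integer. Take a prime field with
$s\le|\mathbb{F}|\le2s$ and a set $E\subseteq\mathbb{F}$ of size $s$. The ground set is
$U=E\times\mathbb{F}$. Two kinds of sets are feasible: all subsets of $U$ of size $\alpha_0s$, and the
graphs over $E$ of those polynomials of degree less than $\nu$ whose coefficient vector is a satisfying
$0/1$ assignment. These graphs have size $s$.

We solve \gap\ with factor $\alpha_1$ for a block, given any matrix $C$ and query $q$. Sets of the
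first kind are handled by the usual dynamic program. It discards the elements whose cost vector is not
at most $q$, and rounds the costs in each criterion with $q_i>0$ up to multiples of
$(1-1/\alpha_1)q_i/|U|$. It finds a set of cost at most $q$ whenever one of cost at most $q/\alpha_1$
exists.

For the second kind, let $t=\alpha_0s+k+1$ and consider the polytope
\[ \Big\{x\in[0,1]^U:\ \sum\nolimits_ux_u=t,\ Cx\le q\Big\}. \]
If it is non-empty, a vertex has at most $k+1$ fractional entries, and so at least $\alpha_0s$ ones.
This gives a feasible set of cost at most $q$.

If it is empty, LP duality gives $\mu\ge0$ such that, for the costs $c=\mu^{\top}C$, a set $T$ of $t$
cheapest elements has $c(T)>\mu^{\top}q$. Let $\theta>0$ be the largest cost in $T$. A graph $\Gamma$
with cost vector at most $q/\alpha_1$ satisfies
\[ \theta\,|\Gamma\setminus T|\le c(\Gamma)\le\mu^{\top}q/\alpha_1<\theta t/\alpha_1. \]
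Hence $|\Gamma\cap T|>s-t/\alpha_1>\sqrt{\nu t}$, provided the constant $s/\nu$ is large enough. So we
can list all candidates for $\Gamma$ and test them. This solves \gap\ for a block.

In our linear problem, $\calX$ is described by a list of formulas, padded to the same number of
variables. Their blocks have disjoint ground sets, and a solution is a feasible set of any one block.
We solve \gap\ block by block, and Lemma~\ref{lem:grid} gives an $\alpha$-approximate Pareto set.

Finally, take the sets $H_j$ of Lemma~\ref{lem:lower-f} for $\alpha_0$ and $\rho$, scaled to be
integral. Given $\varphi_1,\dots,\varphi_L$, create for each $j$ and each $w\in H_j$ a block for
$\varphi_j$ in which every element costs $w$. The objective vectors are $s$ times those of
$\calQ(V;H_1,\dots,H_L)$, and a graph yields its assignment by interpolation. So a
$\rho$-approximation for \CP\ would imply $\PNP$.

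\emph{Part 2.} Let $\gamma=1+\eps$. For a formula with $\nu$ variables, let $K$ be $4^\nu$ times the
denominator of $\gamma$. Read assignments as integers $0\le w<2^\nu$ and put
\[ \calX=\{(\gamma K,0),\,(K,\gamma K)\}\cup\{(K+w,K):w\text{ is satisfying}\}. \]
Take the two coordinates as the first two criteria, let the other criteria be zero, and pad the formula
so that $\rho(1+2^{-\nu})<\gamma$. Then a $\rho$-approximate Pareto set decides satisfiability.

Now let $C$ and $\lambda$ be arbitrary. Absorb $\lambda$ into $C$, and let $a,b$ be the columns of
$KC$. The first two solutions have the vectors $v=\gamma a$ and $v'=a+\gamma b$. All other vectors are
at least $a+b$. Put $z=\min\{v,v',a+b\}$ and $d=a+b-z$. Then $a\le z\le\gamma a$. Moreover,
\[ \ideal\le(1-1/\gamma)v+v'/\gamma=(1+\eps^2/\gamma)a+b, \]
and therefore $z\le\ideal\le(1+\eps^2)z$.

We have $v-z\le\eps z$. From $b=d+z-a\le d+\eps z$ we also get $v'-z=d+\eps b\le\gamma d+\eps^2z$.
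Hence
\[ (1-1/\gamma)\,r_z(v)+r_z(v')/\gamma\le(1+2\eps^2/\gamma)N(z)+N(d)\le(1+2\eps^2)\,r_z(a+b). \]
So the better of $v$ and $v'$ minimizes $r_z$ over $\calY$ up to a factor $1+2\eps^2$. Comparing the
two approximately costs a factor $1+\eps^2$. Passing from $z$ to $\ideal$ costs $(1+\eps^2)^2$, by
\eqref{eq:stable}.
\end{proof}

\section{Many Criteria}\label{sec:many}

If $k$ is part of the input, approximate Pareto sets can be exponentially large, and \gap\ is their
natural substitute. For the infinity-norm, the factors of Theorem~\ref{thm:main} remain attainable.

\begin{theorem}
Let $k$ be part of the input, let $\alpha>1$ and $\beta\ge1$ be rational, and let $\eps>0$.
\begin{enumerate}
\item A polynomial time algorithm for $\gap(\calP,\alpha)$ gives an $\alpha$-approximation for
$\RP(\calP,\norm{\cdot}_\infty)$ and an $(\alpha+1-1/\alpha)$-approximation for
$\CP(\calP,\norm{\cdot}_\infty)$.
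\item A $\beta$-approximation for $\RP(\calP,\norm{\cdot}_\infty)$ or for
$\CP(\calP,\norm{\cdot}_\infty)$ gives a polynomial time algorithm for \gap, with factor $\beta+\eps$
or $\beta+\sqrt{\beta^2-\beta}+\eps$, respectively.
\item For some problem, \gap\ is solvable in polynomial time for every factor, but for no fixed
$p<\infty$ does \RP\ or \CP\ with the $\ell^p$-norm have a constant factor approximation, unless
$\PNP$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Part 1.} Let $\lambda$ and an integral $w$ with $0\le w\le\ideal$ be given. For $\tau\ge0$, query
\gap\ with $q_i=w_i+\tau/\lambda_i$, or with $q_i=\alpha M$ if $\lambda_i=0$. The query returns a
solution whenever
\[ \tau\ge\tau^*:=\min_{y\in\calY}\norm{\lambda(\alpha y-w)}_\infty. \]
The number $\tau^*$ is at most $\alpha M\norm{\lambda}_\infty$. It is a multiple of $1/Q$, where $Q$ is
the product of the denominators of $\alpha$ and the $\lambda_i$. Binary search finds a successful
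multiple of $1/Q$ that is zero or whose predecessor fails. This multiple is at most $\tau^*$, so we
obtain $a\in\calY$ with $\norm{\lambda(a-w)}_\infty\le\tau^*$.

For \RP, let $w$ be the reference point and use $\alpha y-w=\alpha(y-w)+(\alpha-1)w$. For \CP, first
run the search with $w=0$ and $\lambda=e_i$ for each $i$. This gives $m$ with
$\ideal\le m\le\alpha\ideal$. Then run it with the given weights and $w=\lceil m/\alpha\rceil$, which
satisfies $\ideal/\alpha\le w\le\ideal$. For every $y\in\calY$,
\[ \norm{\lambda(a-\ideal)}_\infty\le\norm{\lambda(\alpha y-\ideal/\alpha)}_\infty
\le\alpha\norm{\lambda(y-\ideal)}_\infty+(\alpha-1/\alpha)\norm{\lambda\ideal}_\infty. \]
Adding $\norm{\lambda\ideal}_\infty$ proves the claim.

\emph{Part 2} follows from Lemma~\ref{lem:gap}, which uses $O(k)$ oracle calls.

\emph{Part 3.} Take unweighted \textsc{Set Cover}, duplicate every set, and let the objective vector of
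a cover be its incidence vector. To answer a query $q$, test whether the sets with $q_i\ge1$ form a
cover. The ideal point is $0$, and for $\lambda=\one$ a cover of size $s$ has value $s^{1/p}$. It is
NP-hard to approximate \textsc{Set Cover} within any constant factor (see~\cite{DS}).
\end{proof}

\section{Maximization}\label{sec:max}

For maximization problems, $\ideal_i=\max_{y\in\calY}y_i$, and an $\alpha$-approximate Pareto set
contains a point $a\ge y/\alpha$ for each $y\in\calY$. In \cite{BGMS}, a compromise solution maximizes
$N(\ideal)-N(\ideal-y)$. Corollary~5.4 of that paper states without proof that the factor $\alpha^2$
carries over to this setting. Unless $\PNP$, it does not, and neither does any other factor.

\begin{observation}
Some bicriteria maximization problem has an FPTAS for the Pareto set, but no approximation with any
finite factor for \CP\ with the infinity-norm, unless $\PNP$.
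\end{observation}
\begin{proof}
An instance consists of formulas $\varphi_1,\varphi_2$ with at most $\nu$ variables each. Let
$K=2^\nu$. The points $(K,0)$ and $(0,K)$ are always solutions. A satisfying assignment of $\varphi_1$
gives $(K+1,0)$, and one of $\varphi_2$ gives $(0,K+1)$. If $\eps\ge1/K$, the first two points form a
$(1+\eps)$-approximate Pareto set. Otherwise we can try all $2^\nu<1/\eps$ assignments. This is an
FPTAS.

If only $\varphi_1$ is satisfiable, the ideal point is $(K+1,K)$. The optimum is then $1$, and $(0,K)$
has value $0$. Symmetrically, $(K,0)$ has value $0$ if only $\varphi_2$ is satisfiable. So an algorithm
with a finite factor meets the hypothesis of Lemma~\ref{lem:select} with $L=2$.
\end{proof}

\section{Conclusion}

For every monotone norm, we have determined how much accuracy is lost between approximate Pareto sets
and compromise solutions. With the infinity-norm and a freely chosen reference point, nothing is lost
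beyond $1+\eps$. Using the ideal point adds $1-1/\alpha$ to the factor in one direction, and
$\sqrt{\beta^2-\beta}$ in the other.

Our lower bounds concern general reductions, and particular problems may allow better factors. For
linear problems we know the exact factor from the Pareto set to \CP. In the reverse direction we know,
for the infinity-norm, only the order $\sqrt{\beta-1}$ of the loss as $\beta\to1$. We also do not claim
that going through the Pareto set is the best way to convert compromise solutions from one norm to
another.

\end{document}
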